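\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Specialization in degree two]{The specialization exact sequence in degree two and a question of Agboola and Pappas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology classes of degree two on a regular arithmetic scheme, with finite coefficients of multiplicative type, which vanish on every horizontal curve. As a consequence, every nontrivial line bundle on a normal arithmetic scheme specializes to a nontrivial ideal class. This answers a question of Agboola and Pappas.
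\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an \emph{arithmetic scheme}, i.e., an integral scheme which is flat, separated and of finite type over $\Z$. If $P$ is a closed point of $X_\Q$, we write $C_P$ for the largest open subscheme of the spectrum of the ring of integers of $\Q(P)$ over which $P$ extends to a morphism to $X$. Thus $C_P$ is the normalization of a horizontal curve on $X$. Let $M$ be a finite $X$-group scheme of multiplicative type, for example $\mu_n$ for any $n$, or any finite \'etale commutative group scheme whose order is invertible on $X$. There are specialization maps in flat cohomology
$$
\mathrm{sp}^i\colon H^i(X,M)\longrightarrow\prod_{P}H^i(C_P,M).
$$
When $X$ is normal, Hilbert's irreducibility theorem shows that $\mathrm{sp}^1$ is injective. In this paper we compute the kernel of $\mathrm{sp}^2$ for regular $X$.

For $M=\mu_n$ this is closely related to a question of A.~Agboola and G.~Pappas [1]. If $X$ is projective over $\Z$, a line bundle on $X$ yields an ideal class of $\Q(P)$ for every $P$, and the question is whether the bundle must be trivial when all these classes are. Besides the partial results of [1], positive answers have come from explicit constructions of ideal classes. R.~Soleng [19] had studied such classes on elliptic curves, J.~Gillibert and A.~Levin [8] treated torsion line bundles on certain hyperelliptic curves, and Gillibert [7] treated non-torsion bundles of degree zero under a hypothesis on the Weierstrass points. To our knowledge, the general case has remained open. The difficulty is that the units and the class group of $\Q(P)$ are not controlled by $X$, so a class may vanish on $C_P$ for reasons which Hilbert's theorem does not see.

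In fact $\mathrm{sp}^2$ is not always injective. Let $N$ be the Cartier dual of $M$, which is finite and \'etale over $X$, and let $\Alt(N)$ be the group of alternating pairings $N\times N\to\Gm$ over $X$. For $\omega\in\Alt(N)$, the central extensions of $N$ by $\Gm$ with commutator pairing $\omega$ form a gerbe banded by $M$. We call its class $h(\omega)\in H^2(X,M)$ a \emph{Heisenberg class}. It is killed by $2$. These classes turn out to be the only exceptions.

\begin{theorem}[The specialization exact sequence]
Let $X$ be a regular arithmetic scheme and let $M$ be a finite $X$-group scheme of multiplicative type with Cartier dual $N$. Then the sequence
$$
\Alt(N)\xrightarrow{\ h\ }H^2(X,M)\xrightarrow{\ \mathrm{sp}^2\ }\prod_P H^2(C_P,M)
$$
is exact.
\end{theorem}

In particular, $\mathrm{sp}^2$ is injective if $N$ has odd order or cyclic geometric fibers. An example with $h\neq0$ is given in Remark 3.3. The Heisenberg classes disappear on passing to tori, and we obtain a positive answer to the question of Agboola and Pappas in every dimension.

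\begin{corollary}
Let $X$ be an arithmetic scheme.
\begin{enumerate}
\item[(a)] If $X$ is regular and $T$ is an $X$-torus, then the map $H^1(X,T)\to\prod_PH^1(C_P,T)$ is injective.
\item[(b)] If $X$ is normal, then $\Pic(X)\to\prod_P\Pic(C_P)$ is injective.
\end{enumerate}
\end{corollary}

Given a class in the kernel of $\mathrm{sp}^2$, we try to choose its trivializations on the curves $C_P$ so that they agree wherever two curves meet. By Poitou--Tate duality, the obstruction is measured by collections of $N$-torsors on the curves whose ramification cancels on $X$. In Sections 4 and 5 we deform such collections into unramified ones. The deformation itself meets a quadratic obstruction, which is the source of the Heisenberg classes. In Section 6 we glue the trivializations. Reciprocity laws along curves are the basis of the class field theories of Kato and Saito [11] and Wiesend [20], and our gluing argument is modeled on those of Wiesend, Kerz and Schmidt [12] and Drinfeld [3], who work with coverings rather than gerbes.

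\section{Preliminaries}

Until the proof of Corollary 1.2, $X$ is regular, $M$ and $N$ are as in Theorem 1.1 and $n\geq2$ is an integer which kills $N$. Cohomology is taken in the fppf topology. A \emph{local field} is a finite extension $F$ of some $\Q_p$, and $\cO_F$ is its ring of integers. If $w$ is a finite place of a number field $L$, then $L_w$, $\cO_w$ and $k(w)$ denote the completion, its ring of integers and its residue field.

Given $\alpha\in H^2(X,M)$, we fix an $M$-gerbe with class $\alpha$. A \emph{trivialization} of $\alpha$ over an $X$-scheme $S$ is an isomorphism class of objects of this gerbe over $S$. Two trivializations differ by a unique element of $H^1(S,M)$.

The group $M$ is the kernel of an isogeny of tori whose source is the torus of all maps $N\to\Gm$. Hence $H^2(A,M)=0$ for every henselian local ring $A$ over $X$ with finite residue field. A point $Q\in X(F)$ is \emph{integral} if it lies in the open and closed subset $X(\cO_F)$. A trivialization at such a point is \emph{integral} if it extends to $\cO_F$. The subgroups $H^1(\cO_F,M)$ and $H^1(\cO_F,N)$ are exact annihilators under the local Tate pairing
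$$
\langle\ ,\ \rangle\colon H^1(F,M)\times H^1(F,N)\to\Q/\Z
$$
(see [14, III, \S1]). The elements of $H^1(\cO_F,N)$ are called \emph{unramified}.

We will use the following \emph{local constancy}. Let $Y$ be an $F$-variety over $X$, let $a$ be a trivialization over $Y$ and let $\beta\in H^1(Y,N)$. As $Q$ varies in a small open subset of $Y(F)$, the Galois modules $M_Q$ and $N_Q$ can be identified with fixed ones in such a way that $\beta(Q)$ is constant. If the points $Q$ are integral on $X$, the difference between $a(Q)$ and an integral trivialization is constant as well, modulo $H^1(\cO_F,M)$. Indeed, $\alpha$ is trivial on an \'etale neighborhood in $X_{\cO_F}$ of a given integral point, all nearby integral points lift to this neighborhood, and the fibers of a finite \'etale covering are locally constant.

Now let $L$ be a number field and $P\in X(L)$. A finite place $w$ is \emph{integral} if $P\in X(\cO_w)$. These places are the closed points of an open subscheme $C$ of the spectrum of the ring of integers of $L$. By the localization sequence [14, III, \S\S0--1], $\alpha|_C=0$ if and only if there is a trivialization over $L$ which is integral at every integral place.

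\begin{lemma}
For each place $w$ of $L$ let $D_w\subset H^1(L_w,M)$ be a subgroup and let $e_w\in H^1(L_w,M)$. Assume that $D_w$ and $e_w$ lie in $H^1(\cO_w,M)$ for almost all $w$, and that $\sum_w\langle e_w,\beta_w\rangle=0$ for every $\beta\in H^1(L,N)$ which is orthogonal to all the $D_w$. Then some class in $H^1(L,M)$ is congruent to $e_w$ modulo $D_w$ for every $w$.
\end{lemma}
\begin{proof}
By the Poitou--Tate sequence [14, I.4.10], the image of $H^1(L,M)$ in the restricted product of the groups $H^1(L_w,M)$ is closed and its annihilator is the image of $H^1(L,N)$. Its sum with the compact group $\prod D_w$ is closed, hence equal to its double annihilator.
\end{proof}

Together with Chebotarev's theorem, the same sequence gives \emph{weak approximation}: $H^1(L,M)\to\prod_{w\in S}H^1(L_w,M)$ is surjective for every finite set $S$ of finite places at which $N$ is unramified [14, I, \S9].

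\begin{lemma}
Assume that $\alpha\ne0$ and let $a$ be a trivialization of $\alpha$ over a dense open subscheme $V\subset X$. Then there exist a local field $F$ and a nonempty open subset of $V(F)\cap X(\cO_F)$ at whose points $a$ is not integral.
\end{lemma}
\begin{proof}
Put $Z=X\setminus V$. The trivialization defines a lift of $\alpha$ to $H^2_Z(X,M)$, which is nonzero. Locally for the \'etale topology, $M$ is a product of groups $\mu_m$. Over a strictly local regular ring, the Kummer sequence shows that $H^i_Z(\mu_m)$ vanishes for $i<2$ and is the group of divisors supported on $Z$, modulo $m$, for $i=2$. Hence our lift has a nonzero multiplicity along some prime divisor $D\subset Z$.

Choose a closed point of $D$ near which $Z=D$ and $D$ is regular. Complete a local equation $t_1$ of $D$ to a regular system of parameters $t_1,\dots,t_d$ such that $(t_2,\dots,t_d)$ does not contain the residue characteristic. The quotient of the completed local ring by this ideal is a ring $\cO_F$, and the pullback of our lift to $\cO_F$ has the same nonzero multiplicity. So $a$ is not integral at this $F$-point. Now use local constancy.
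\end{proof}

\begin{lemma}
Let $V$ be a smooth integral affine $\Q$-scheme and $V'\to V$ a connected finite \'etale covering. Let $F_1,\dots,F_s$ be local fields and let $\Omega_j\subset V(F_j)$ be nonempty open sets. Then there exist a totally imaginary number field $L$, a point $P\in V(L)$ whose fiber in $V'$ is connected, and distinct places $w_j$ with isomorphisms $L_{w_j}\simeq F_j$ under which $P\in\Omega_j$.
\end{lemma}
\begin{proof}
Let $p_j$ be the residue characteristic of $F_j$. Algebraic points are dense in $\Omega_j$. After replacing $V$ by $V\times\mathbb A^1$, we may choose distinct closed points $P_j$ which lie in $\Omega_j$ under embeddings $\Q(P_j)\to F_j$ with dense image. Choose a morphism $V\to\mathbb A^d_\Q$ which is \'etale at each $P_j$ and sends it to $0$. If $t\in\Q^d$ is close to $0$ at all the $p_j$, the fiber over $t$ has a closed point over $\Q_{p_j}$ with residue field $F_j$ close to $P_j$. By Hilbert's theorem with weak approximation [4], we may choose such a $t$ whose fiber in $V'$ is the spectrum of a field $L'$. Its fiber in $V$ then has all the required properties, except possibly for real places. To remove these, adjoin the square root of a negative integer which is a square in every $\Q_{p_j}$ but not in $L'$.
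\end{proof}

\section{The Heisenberg classes}

Let $\omega\in\Alt(N)$. Locally on $X$ there is a bilinear map $\theta$ with $\omega(x,y)=\theta(x,y)/\theta(y,x)$, and hence a central extension
$$
1\to\Gm\to\cH\to N\to0
$$
with commutator $\omega$. Any two are locally isomorphic, and the automorphism group of such an extension is $M$. This defines $h(\omega)$. The Baer sum shows that $h$ is a homomorphism. Further $2h(\omega)=0$, because the extension with cocycle $\omega$ has commutator $\omega^2$. The construction is compatible with restriction to subgroups of $N$.

An extension $\cH$ over a field $F$ of characteristic zero has a connecting map $q_\cH\colon H^1(F,N)\to\Br(F)$. It is additive in $\cH$, and for commutative $\cH$ it is a cup product. We normalize the band so that $q_{\cH+d}(b)=q_\cH(b)+d\cup b$ for $d\in H^1(F,M)$. By a formula of Zarhin ([21]; see also [16, \S2]),
\begin{equation}
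q_\cH(b+b')-q_\cH(b)-q_\cH(b')=\pm\,\omega_*(b\cup b'),
\end{equation}
with a universal sign. If $F$ is local, $\cH$ is defined over $\cO_F$ and $b$ is unramified, then $q_\cH(b)\in\Br(\cO_F)=0$.

\begin{lemma}
The class $h(\omega)$ vanishes at every point of $X$ over a number field $L$.
\end{lemma}
\begin{proof}
Let $T$ be the quotient by $M$ of the $L$-torus of all maps $N\to\Gm$. Its character module fits into an exact sequence
$$
0\to\widehat T\to\Z[N]\to N\to0.
$$
The $2$-cocycles $\theta\colon N\times N\to\Gm$ with commutator $\omega$ form a $T$-torsor $W$, and it suffices to show that $W(L)\neq\emptyset$. Every invariant element $x\in N$ lifts to the invariant element $[x]$. Hence $H^1(L_w,\widehat T)=0$ for all $w$, and $H^1(L_w,T)=0$ by local duality. Thus $W$ has points everywhere locally.

By Sansuc's theorem [17, Corollaire 8.7], the only obstruction to a rational point on such a torsor is the Brauer--Manin obstruction attached to the locally constant algebraic classes. Modulo constants, these are the everywhere locally trivial elements of $H^2(L,\overline L[W]^*/\overline L^*)=H^2(L,\widehat T)$. Since $\Z[N]$ is a permutation module, each of these is the coboundary $\delta\beta$ of an everywhere locally trivial class $\beta\in H^1(L,N)$. Apply to $\beta$ the connecting map of the universal extension over $W$. We obtain a class in $\Br(W)$ with cocycle $(\sigma,\tau)\mapsto\theta(\beta_\sigma,\sigma\beta_\tau)$. The unit $\theta(x,y)$ has image $[x]+[y]-[x+y]$ in $\widehat T$, so this class represents $\delta\beta$. It vanishes over every $L_w$ because $\beta$ does. Hence there is no obstruction.
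\end{proof}

Let $P\in X(L)$. Choose an extension $\cH$ over $L$ and, for every integral place $w$, an extension $\cH_w$ over $\cO_w$, all with commutator $\omega$. If $\beta\in H^1(L,N)$ vanishes at all the other places, the reciprocity law for $q_\cH(\beta)$ gives
\begin{equation}
\sum_{w\ \mathrm{integral}}\langle\cH-\cH_w,\beta_w\rangle=-\sum_{w\ \mathrm{integral}}\inv q_{\cH_w}(\beta_w).
\end{equation}

\begin{proposition}
The composite $\mathrm{sp}^2\circ h$ is zero.
\end{proposition}
\begin{proof}
The right-hand side of (2) is zero if $\beta$ is unramified at the integral places. Apply Lemma 2.1 with $e_w=\cH-\cH_w$ and $D_w=H^1(\cO_w,M)$ at these places, and with $e_w=0$ and $D_w=H^1(L_w,M)$ at the others. It shows that a twist of $\cH$ is integral at every integral place.
\end{proof}

\begin{remark}
Let $G=\mathrm{Sp}_{2g}(\mathbb F_2)$, $g\geq3$, act linearly on an affine space over $\Z[1/2]$, freely outside a subset of codimension at least $2$. Let $X$ be the quotient of the free locus, $N$ the twist of $\mathbb F_2^{2g}$ and $\omega$ the symplectic form. Then $\pi_1(X_{\overline\Q})=G$. The restriction of $h(\omega)$ to $X_{\overline\Q}$ is the class of the extension of $G$ by $M$ formed by the automorphisms of the Heisenberg group which fix its center. This extension does not split [9], so $h(\omega)\neq0$. A closely related extension plays an exceptional role in the work of Sawin and Wood on $3$-manifold groups [18].
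\end{remark}

\section{A moving lemma on arithmetic surfaces}

Let $K$ be a number field and let $Y$ be a regular surface which is flat and projective over the ring of integers of $K$, with geometrically connected generic fiber. Let $Z\subsetneq Y$ be a reduced closed subscheme and put $Y^\circ=Y\setminus Z$. Suppose given a morphism $Y^\circ\to X$, a trivialization $a$ of $\alpha$ over $Y^\circ$ and a class $\beta\in H^1(Y^\circ,N)$.

A \emph{branch} is a closed point $Q$ of $Y^\circ_{K_v}$, for some finite place $v$ of $K$. Its \emph{center} is the closed point of $Y$ to which it specializes. We call $Q$ \emph{good} if $\beta(Q)=0$, or if $Q$ is integral on $X$ and $\beta(Q)$ is unramified. For a good branch we put
$$
\lambda(Q)=\langle a(Q)-a',\beta(Q)\rangle,
$$
where $a'$ is any integral trivialization, and $\lambda(Q)=0$ if $Q$ is not integral. A branch with center in $Y^\circ$ is good and has $\lambda(Q)=0$. We note the following continuity property.

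\smallskip
\noindent$(*)$ \emph{If effective divisors $D_j$ on $Y_{K_v}$ converge to a divisor which consists of good branches, then for large $j$ so does $D_j$, and the sums of $\lambda$ over the two divisors are equal.}
\smallskip

Here convergence refers to the geometric points, and sums are taken with multiplicities. To see $(*)$, let $Q$ be a point of the limit, with multiplicity $e$ and residue field $F$. By Krasner's lemma, the points of $D_j$ near $Q$ have residue fields $F'\supset F$ with $\sum[F':F]=e$. Only finitely many fields $F'$ can occur. By local constancy each such point is good and contributes $[F':F]\lambda(Q)$.

\begin{lemma}
Let $D$ be an effective divisor on $Y$ with no component in $Z$, and let $\Sigma\subset D\cap Z$. Assume that
\begin{enumerate}
\item[(i)] $Z$ is a regular horizontal divisor near each point of $\Sigma$;
\item[(ii)] no vertical component of $D$ meets $Z\setminus\Sigma$;
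\item[(iii)] every branch of $D$ with center outside $\Sigma$ is good.
\end{enumerate}
Write $\lambda(D)$ for the sum of $\lambda$ over the branches in {\rm(iii)}. Then there exists an effective horizontal divisor $D'$ with no component in $Z$ which satisfies {\rm(iii)}, has $\lambda(D')=\lambda(D)$, and is regular at each $y\in\Sigma$ with $(D'\cdot Z)_y=(D\cdot Z)_y$.
\end{lemma}
\begin{proof}
Let $S_0$ be the set of places below $\Sigma$. Let $S\supset S_0$ be a finite set of finite places outside which the fibers of $Y^\circ$ are nonempty. We use Moret-Bailly's theorem [15, Th\'eor\`eme 1.3]: given finite Galois extensions $F_v/K_v$ and nonempty Galois-stable open sets $\Omega_v\subset Y^\circ(F_v)$ for $v\in S$, there is a closed point of $Y^\circ_K$ which is integral on $Y^\circ$ outside $S$ and all of whose conjugates at $v$ lie in $\Omega_v$.

For $v\in S\setminus S_0$, take for $\Omega_v$ the set of points with residue field exactly $F_v$ at which $\beta$ vanishes. For $v\in S_0$, take the points whose center lies in $Y^\circ$ and on a chosen component of the fiber meeting $\Sigma$. These sets are nonempty for large $F_v$, in the second case by (i). Adding the closures of finitely many points so obtained, we get an effective horizontal divisor $H$ with good branches, which does not meet $Z$ above $S_0$ and meets every vertical curve through $\Sigma$.

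Let $y\in(D\cap Z)\setminus\Sigma$ lie above $v\in S_0$. Let $s_y$ be a local equation of $D$ and $\pi$ a uniformizer of $K_v$. By (ii), the ideal $(s_y,\pi)$ of the completed local ring is $\mathfrak m_y$-primary. So, for each $j$, we have $(s,\pi^j)=(s_y,\pi^j)$ as soon as $s$ is close enough to $s_y$. Thus the branches of $s=0$ converge to those of $s_y=0$ as $s\to s_y$. Fix $k$ such that the conclusion of $(*)$ holds at all these points $y$ whenever $s\equiv s_y\pmod{\mathfrak m_y^k}$.

Next let $y\in\Sigma$, and let $s_y$ and $f$ be local equations of $D$ and $Z$. For some $u\in\{0,1\}$, the element $s_y+uf$ is a regular parameter. The parameters $s_y+uf+f^i$ $(i\geq2)$ are pairwise non-associate, so one of them does not divide the residue characteristic. Thus, after adding a multiple of $f$ to $s_y$, we get the equation of a regular horizontal divisor. This remains true under small perturbations.

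Let $\mathcal I$ be the ideal of functions which vanish on $Z$ and vanish to order $k$ at the points of $(D\cap Z)\setminus\Sigma$ above $S_0$. Over $\cO_v$, for $v\in S_0$, a multiple of $H$ is the pullback of an ample divisor under the morphism which contracts the vertical curves disjoint from $H$ [2, \S6.7, Theorem 1]. This morphism is an isomorphism near $\Sigma$. Apply Serre vanishing to the direct image of $\mathcal I(D)$. For a sufficiently large and divisible multiple $m$ of $n$, we find sections $t_v$ of $\mathcal I(D+mH)$ over $\cO_v$ such that $s_0+t_v$ defines a regular horizontal divisor at each point of $\Sigma$ above $v$. Here $s_0$ is the canonical section of $\cO(D+mH)$.

Choose a global section $t$ of $\mathcal I(D+mH)$ which is close to $t_v$ for $v\in S_0$ and close to $0$ at the finitely many other places below $(D+H)\cap Z$. Let $D'$ be the horizontal part of the divisor of $s_0+t$. Since $s_0+t=s_0$ on $Z$, the intersection numbers at $\Sigma$ are as stated and $D'\cap Z\subset(D+H)\cap Z$. Above $S_0$, the remaining assertions follow from the choice of $k$. At the other places below $(D+H)\cap Z$ they follow from $(*)$, since $m$ kills all values of $\lambda$. Everywhere else, the branches of $D$ and $D'$ have centers in $Y^\circ$.
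\end{proof}

\section{The reciprocity law attached to a class in the kernel}

In this section $\alpha$ lies in the kernel of $\mathrm{sp}^2$. Fix a nonempty affine open subscheme $U\subset X$ which is smooth over $\Z[1/2n]$. At each closed point of $U$ choose a trivialization of $\alpha$. By pullback we get a trivialization $a^0_{k,x}$ for every finite field $k$ and every $x\in U(k)$.

A \emph{test point} is a point $P\in U(L)$ over a totally imaginary number field $L$. A finite place $w$ is \emph{interior} if $P\in U(\cO_w)$. We then write $x_w\in U(k(w))$ for the reduction of $P$, and $a^0_w$ for the unique lift of $a^0_{k(w),x_w}$ to $\cO_w$. At the other integral places, $a^0_w$ denotes any integral trivialization. A class $\beta\in H^1(L,N)$ is \emph{admissible} if it vanishes at the non-integral places and is unramified at the integral places which are not interior. For such a class, set
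$$
\varphi(P,\beta)=\sum_{w\ \mathrm{integral}}\langle a-a^0_w,\beta_w\rangle,
$$
where $a$ is any trivialization over $L$. By global reciprocity this does not depend on $a$. It is additive in $\beta$. Our hypothesis allows us to take $a$ integral at all integral places, whence
\begin{equation}
\varphi(P,\beta)=0\quad\text{if $\beta$ is unramified at every integral place.}
\end{equation}

If $r\colon\mu_n\to N$ is a homomorphism and $u$ is an invertible function, we write $r(u)$ for the image under $r$ of the Kummer class of $u$. Let $x\in U(k)$ and let $\cO$ be a complete discrete valuation ring over $U$ with residue field $k$, reducing to $x$. If $\pi$ is a uniformizer, every class in $H^1(\cO[1/\pi],N)$ is uniquely of the form
$$
r(\pi)+c,\qquad r\in\Hom_k(\mu_n,N_x),\quad c\in H^1(k,N_x).
$$
A change of $\pi$ changes $c$ by an arbitrary element of $r(k^*)$. The \emph{symbol} of the class is the isomorphism class of the quadruple $(k,x,r,c\bmod r(k^*))$.

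\begin{proposition}
There exists a $\Q/\Z$-valued function $\psi$ on symbols, vanishing when $r=0$, such that for all test points $P$ and all admissible $\beta$,
\begin{equation}
\varphi(P,\beta)=\sum_{w\ \mathrm{interior}}\psi(\beta_w).
\end{equation}
\end{proposition}
\begin{proof}
Attach to $(P,\beta)$ the formal sum of the symbols of $\beta$ at the interior places where it ramifies. Since $\Q/\Z$ is injective, it suffices to show that $\varphi$ respects the linear relations among these sums. So consider finitely many pairs $(P_i,\beta_i)$ over fields $L_i$, with repetitions allowed, and signs $\varepsilon_i=\pm1$. Suppose that the ramified places are grouped into pairs $\{w,w'\}$ with equal symbols and opposite signs. We must prove that $\sum\varepsilon_i\varphi(P_i,\beta_i)=0$. For each pair, identify $k(w)$ with $k(w')$ and choose uniformizers $\pi,\pi'$ so that
$$
x_w=x_{w'},\qquad\beta_w=r(\pi)+c,\qquad\beta_{w'}=r(\pi')+c.
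$$

\emph{Step 1: a surface through the points $P_i$.} Let $R_i$ be the semilocal ring of $L_i$ at a nonempty finite set of interior places containing the ramified ones. Let $R\subset\prod R_i$ be the subring of elements with equal residues at paired places. Each pair gives a node $y$ of $\Spec R$, and the $P_i$ define a morphism $\Spec R\to U$.

Write $R$ as a quotient of the semilocalization of $\Z[t_1,\dots,t_m]$ at its maximal ideals. As $R$ has embedding dimension at most $2$, the kernel contains $m-1$ elements which are part of a regular system of parameters at every maximal ideal. Dividing by them, we get $R=A/I$, where $A$ is regular of pure dimension $2$ and flat over $\Z$. Let $A^h$ be the henselization of $(A,I)$. The morphism to the smooth affine scheme $U$ extends to $A^h$ [5], and $H^q(A^h,-)=H^q(R,-)$ for torsion \'etale sheaves [6].

\emph{Step 2: the trivialization and the torsor.} For $G=M$ or $N$, both of which are \'etale over $U$, there is an exact sequence
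$$
H^1(R,G)\to\prod_iH^1(R_i,G)\to\prod_yH^1(k(y),G)\to H^2(R,G)\to\prod_iH^2(R_i,G),
$$
whose second map takes differences at the nodes. For $G=M$ that map is onto by weak approximation. Hence $\alpha$ vanishes on $R$, and it has a trivialization $a$ over $A^h$.

Let $A'$ be the finite \'etale $A^h$-algebra which represents $\Hom(\mu_n,N)$, and let $\rho$ be the universal homomorphism. The element $r$ attached to a node $y$ is a point $y'$ of $A'$ above $y$, with the same residue field. Choose $f\in A'$ which is a unit at all other closed points and which, at each $y'$, restricts to $\pi$ and $\pi'$ on the two branches modulo the squares of the maximal ideals. Then $f$ is a regular parameter at $y'$. Changing it modulo $\mathfrak m_{y'}^2$, we may assume that it does not divide the residue characteristic.

The class $\gamma=\Cor_{A'/A^h}\rho(f)$ is defined where the norm of $f$ is invertible. On the henselization at $y$ it is the sum of $r(f)$ and an unramified class. Therefore the classes $\beta_i-\gamma(P_i)$ lie in $H^1(R_i,N)$ and agree at the nodes. They come from $H^1(R,N)=H^1(A^h,N)$. Adding $\gamma$, we obtain a class $\beta$ with $\beta(P_i)=\beta_i$, which is again the sum of $r(f)$ and an unramified class at each node.

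\emph{Step 3: real points.} Choose $t\in A$ whose image generates each $L_i$, and a polynomial $g\in\Z[T]$ without real roots such that $g(t)\in I$. For every integer $j$ the equation $u^2-u+jg(t)^2=0$ has a solution $u\in A^h$. For large $j$ it has no real solution $(u,t)$. We fix such $j$ and $u$.

\emph{Step 4: conclusion.} All these data descend to an \'etale neighborhood of $\Spec R$ and spread out to a regular affine surface, flat and of finite type over $\Z$, without real points. Embed it as a dense open subscheme in a regular projective surface $Y$ [13]. Let $Y^\circ$ be the part of the affine surface where the norm of $f$ is invertible. Let $\Sigma$ be the set of nodes. Let $D$ be the sum of the closures of the $P_i$, with multiplicity $1$ if $\varepsilon_i=1$ and $n-1$ otherwise. Then $(D\cdot Z)_y=n$ for $y\in\Sigma$, and Lemma 4.1 applies on each connected component of $Y$.

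Compute $\varphi(P_i,\beta_i)$ by means of $a(P_i)$. The two terms at a node are both equal to $\langle a(y)-a^0_{k(y),x_w},r(\pi)\rangle$, so $\sum\varepsilon_i\varphi(P_i,\beta_i)=\lambda(D)=\lambda(D')$. On the unique branch of $D'$ at a node, $f$ has valuation $n$ and $a$ is integral. This branch is therefore good, with $\lambda=0$. Thus all branches of $D'$ are good, and $\lambda(D')$ is the sum of the values $\varphi(P,\beta(P))$ over the generic points $P$ of $D'$, with multiplicities. These are test points by Step 3, and the values vanish by (3).
\end{proof}

\begin{lemma}
Let $\psi$ be as in Proposition {\rm5.1}. For every $x\in U(k)$ and $\gamma\in H^1(k(t),N_x)$,
$$
\sum_{z\in\mathbb P^1_k}\psi(\gamma_z)=0,
$$
where $\gamma_z$ is the localization of $\gamma$ at the closed point $z$.
\end{lemma}
\begin{proof}
Let $r_z$ be the residue of $\gamma$ at $z$ and, for $z\neq\infty$, let $\theta_z\in k(z)$ be the value of $t$. Since $n$ is invertible in $k$,
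$$
\gamma=c+\sum_{z\in\Sigma_0}\Cor_{k(z)/k}r_z(t-\theta_z)
$$
for some $c\in H^1(k,N_x)$ and some finite set $\Sigma_0\subset\mathbb A^1_k$. Choose a finite extension $k'/k$ which contains these fields $k(z)$ and splits $N_x$, $\mu_n$ and $c$.

By Lemma 2.3 there is a test point $P\in U(L)$ with an interior place $v$ such that $(k(v),x_v)=(k,x)$. Adjoin to the splitting field of $N_P$ and $\mu_n$ a root of unity of order $|k'^*|$, and call the result $L'$. After replacing $L$ by a decomposition field, $v$ is inert in $L'$ and $\Gal(L'/L)=\Gal(k'/k)$. Thus $c$ lifts to $L$, each $k(z)$ corresponds to a subfield $L_z$ of $L'$, and $r_z$ lifts to $L_z$. Lift $\theta_z$ to an integer $\widetilde\theta_z$ of $L_z$ and put
$$
\beta=c+\sum_{z\in\Sigma_0}\Cor_{L_z/L}r_z(t-\widetilde\theta_z).
$$

Let $Y$ be the projective line over the ring of integers of $L$. Let $Z$ consist of the closures of $\infty$ and of the $\widetilde\theta_z$, together with the fibers at the places which are not interior or which ramify in $L'$. Map $Y^\circ$ to $U$ through $P$, and let $a$ be the pullback of a trivialization over $L$ which is integral at all integral places. Apply Lemma 4.1 to the fiber $D$ at $v$, with $\Sigma=\Sigma_0\cup\{\infty\}$.

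Then $\lambda(D')=0$. At $z\in\Sigma$ both $D$ and $D'$ are transversal to $Z$, so the symbol of $\beta$ on the branch of $D'$ is that of $\gamma_z$. All other branches of $D'$ are good. Summing (4) over the generic points of $D'$, we get
$$
\sum_z\psi(\gamma_z)=\Big\langle a-a^0_v,\ \Big(\sum_z\Cor_{k(z)/k}r_z\Big)(\pi)\Big\rangle,
$$
where $\pi$ is a uniformizer at $v$. The inner sum is zero by the residue theorem.
\end{proof}

\begin{proposition}
After adding a Heisenberg class to $\alpha$, there exist trivializations $a_{k,x}$ for all finite fields $k$ and $x\in U(k)$, compatible with homomorphisms of finite fields, with the following property. At every test point $P$ there is a trivialization $a_P$ which is integral at all integral places and reduces to $a_{k(w),x_w}$ at every interior place $w$.
\end{proposition}
\begin{proof}
For fixed $(k,x)$ write $\psi(r,c)$ for the value of $\psi$, and put $E(r,c)=\psi(r,c)-\psi(r,0)$. Lemma 5.2, applied to $r(t)+c$ and to $r(t)+r'(1-t)+c$, gives
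\begin{equation}
\psi(-r,c)=-\psi(r,c),\qquad\psi(r,c)+\psi(r',c)=\psi(r+r',c+r'(-1)).
\end{equation}
Let $U'\to U$ be a connected Galois \'etale covering which splits $N$ and $\mu_{2n}$. Call $x\in U(k)$ \emph{split} if it lifts to $U'(k)$.

\emph{Step 1: local alternating forms.} Let $x$ be split. Then $r'(-1)=0$, so $\psi$ and $E$ are additive in $r$ by (5). Let $u$ generate $k^*$. Lemma 5.2, applied to $r(t)+r'\big((t-u)/(t-1)\big)$, gives
$$
E(r,r'(u))=-E(r',r(u)).
$$
The map $r'\mapsto r'(u)$ is an isomorphism onto $H^1(k,N_x)$, so $E$ is biadditive. Moreover $E(r,r(u))=0$ by the definition of a symbol. Hence there is a unique alternating pairing $\omega_{k,x}\colon N_x\times N_x\to\mu_n$ such that
$$
E(r,c)=\inv(\omega_{k,x})_*(r(\pi)\cup c).
$$

\emph{Step 2: the forms are global.} Fix $r,r'\colon\mu_n\to N$ and a generator $\zeta$ of $\mu_n$ over $U'$. Let $P$ be a test point which comes from $U'(L)$. For interior $w$, define $m_w\in\Z/n$ by $\omega_{k(w),x_w}(r\zeta,r'\zeta)=\zeta^{m_w}$. Let $f,g\in L^*$ be $n$-th powers at all non-interior places. Compare (4) for $r(f)$, $r'(g)$ and their sum. Since $\varphi$ is additive and $-1$ is an $n$-th power, we get
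$$
\sum_{w\ \mathrm{interior}}m_w\,(f,g)_w=0,
$$
where $(f,g)_w\in\Z/n$ is the Hilbert symbol.

Fix $g$ and let $f$ vary. By Lemma 2.1 for $\mu_n$, there is a $g'\in L^*$ which equals $g^{m_w}$ modulo $n$-th powers at every interior place. Thus $g'$ is an $n$-th power at almost every place where $g$ is. By Chebotarev's theorem and Kummer theory, $g'\in g^mL^{*n}$ for some $m$. We may take $g$ of valuation $1$ at any two given interior places, so $m_w$ is independent of $w$.

By Lemma 2.3, any two points of $U'$ over finite fields are reductions of one such $P$. Hence the forms $\omega_{k,x}$ come from a single alternating pairing $\omega$ over $U'$. It is Galois invariant, because $\omega_{k,x}$ does not depend on the lift of $x$. So it descends to $U$. It extends to $X$, since $X$ is normal and $\mu_n$ is finite.

\emph{Step 3: removing $\omega$.} By Proposition 3.2, the constructions of this section apply to $h(\omega)$. Write $\cH^0_w$ for its chosen trivializations. By (2), the function $b\mapsto-\inv q_{\cH^0_w}(b)$ satisfies (4). It depends only on the symbol of $b$. Indeed, it can be computed from the action of the tame Galois group on the $\overline k$-points of the reduction of $\cH^0_w$, and a uniformizer identifies that group with one which depends only on $k$. By (1), the associated function $E$ is $\pm\inv\omega_*(r(\pi)\cup c)$.

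Both $\varphi$ and $\psi$ may be taken additive in the gerbe and its chosen trivializations. After adding $h(\omega^{\pm1})$ to $\alpha$, we may therefore assume that $E=0$ at all split points.

\emph{Step 4: linearity.} Let $x\in U(k)$ and $c\in H^1(k,N_x)$ be arbitrary. Choose an extension $k'/k$ of large degree over which $x$ is split, and a generator $u$ of $k'^*$. Corestriction is onto, so $c=\Cor_{k'/k}r'(u)$ for some $r'$. Choose $\theta\in k'$ such that $\theta$ and $u\theta$ generate $k'$ over $k$ and are not conjugate. This excludes only $O([k':k]\,|k'|^{1/2})$ values. Apply Lemma 5.2 to
$$
r(t)+\Cor_{k'/k}r'\big((t-u\theta)/(t-\theta)\big).
$$
The terms at $u\theta$ and $\theta$ cancel, by Step 3 and (5). The terms at $0$ and $\infty$ then give $\psi(r,c)=\psi(r,0)$. So $\psi$ depends only on $r$, and it is additive by (5).

By local duality there is a unique $d_{k,x}\in H^1(k,M_x)$ with $\psi(b)=\langle d_{k,x},b\rangle$ for all $b$. For any extension $k(\theta)/k$ and any $r$ defined over it, Lemma 5.2 applied to $\Cor r(t-\theta)$ shows that $\psi$ takes the same value on $r$ and on $\Cor r$. Hence the classes $d_{k,x}$ are compatible with restriction.

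Put $a_{k,x}=a^0_{k,x}+d_{k,x}$. Given a test point and a trivialization $a$ over $L$, apply Lemma 2.1 with
$$
(e_w,D_w)=\begin{cases}(a-a^0_w-d_{k(w),x_w},\ 0)&\text{if $w$ is interior,}\\
(a-a^0_w,\ H^1(\cO_w,M))&\text{if $w$ is integral but not interior,}\\
(0,\ H^1(L_w,M))&\text{otherwise.}\end{cases}
$$
The hypothesis of the lemma is precisely (4). Subtracting the resulting global class from $a$ yields $a_P$.
\end{proof}

\section{The specialization exact sequence}

It remains to glue the trivializations of Proposition 5.3. The next lemma is a variant of an argument in [12] and [3] in which only horizontal curves are used.

\begin{lemma}
Let $V$ be an arithmetic scheme which is smooth over $\Z[1/n]$, and let $\Lambda$ be a finite abelian group killed by $n$. Suppose given elements $e(k,x)\in\Lambda$ for all finite fields $k$ and $x\in V(k)$, such that $e(k',x)=[k':k]\,e(k,x)$ for every homomorphism $k\to k'$. Assume that, for every $P\in V(L)$ with $L$ a totally imaginary number field, there is a character $\chi_P\colon\Gal(\overline L/L)\to\Lambda$ which is unramified, with Frobenius value $e(k(w),x_w)$, at every place $w$ such that $P\in V(\cO_w)$. Then there is a nonempty \'etale $V$-scheme on whose points over finite fields $e$ vanishes.
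\end{lemma}
\begin{proof}
The hypotheses are stable under pullback, so we may replace $V$ by any connected affine \'etale $V$-scheme. We use induction on $\dim V_\Q$. In dimension zero we may assume that $\Q(V)$ is totally imaginary, and we take the covering defined by its character.

In positive dimension we may assume that $V=\overline V\setminus\Delta$, where $\overline V$ is a smooth projective curve with geometrically connected fibers over a smooth arithmetic scheme $V_1$, and $\Delta$ is nonempty, finite and \'etale over $V_1$. We may also assume that $V\to V_1$ has a section $\sigma$. Let $J$ be the generalized Jacobian of $(\overline V,\Delta)$. Let $V'\to V$ be the pullback of the \'etale isogeny $n\colon J\to J$ under $x\mapsto x-\sigma$. By induction it suffices to prove that $e(k,x)=e(k,\sigma(y))$ whenever $x\in V(k)$ lifts to $V'(k)$, where $y\in V_1(k)$ is the image of $x$.

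By the Riemann--Roch theorem, for every large $m$ there are an effective divisor $D$ on $V_y$ and a function $g_0$, equal to $1$ on $\Delta_y$, with
$$
\operatorname{div}g_0=x-\sigma(y)+n(D-m\sigma(y)).
$$
By Lemma 2.3, $y$ is the reduction at a place $v$ of a morphism $B\to V_1$, where $B$ is open in the spectrum of the ring of integers of a totally imaginary field. Choose closed points $v_1,\dots,v_s\neq v$ of $B$ whose Frobenius elements generate the finite group $\pi_1^{\mathrm{ab}}(B)/n$. For large $m$, the sections of $\cO((nm+1)\sigma-\Delta)$ on $\overline V_B$ commute with base change. Hence there is a section $g$ of $\cO((nm+1)\sigma)$, equal to $1$ on $\Delta$, which reduces to $g_0$ at $v$ and to $1$ at each $v_i$.

The divisor of $g$ is a sum $\sum m_P\overline{\{P\}}$ of curves in $V_B$ which are finite over $B$. Thus $\sum m_P\Cor\chi_P$ is a character of $\pi_1(B)$. Its Frobenius value at a closed point of $B$ is the sum of $e$ over the divisor of the reduction of $g$. This is zero at each $v_i$, so the character is trivial. Its value at $v$ is $e(k,x)-e(k,\sigma(y))$.
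\end{proof}

Together with Proposition 3.2, the following result proves Theorem 1.1.

\begin{theorem}
Every class in the kernel of $\mathrm{sp}^2$ is a Heisenberg class.
\end{theorem}
\begin{proof}
We must show that a class $\alpha$ which admits trivializations as in Proposition 5.3 is zero. Over some nonempty \'etale $U$-scheme, $M$ is constant and the gerbe has an object $b$. The differences $a_{k,x}-b(x)\in H^1(k,M)=M$ satisfy the hypotheses of Lemma 6.1, with $\chi_P=a_P-b(P)$. Consequently there are a dense affine open subscheme $V\subset U$ and a connected Galois \'etale covering $V'\to V$, with group $\Gamma$, over which $M$ is constant, $b$ is defined and all these differences vanish.

Enlarging $V'$, we may assume that $\gamma^*b\simeq b$ for all $\gamma\in\Gamma$. The pairs consisting of an element $\gamma$ and such an isomorphism form an extension $\widetilde\Gamma$ of $\Gamma$ by $M$. Its splittings are the descent data on $b$. They define finitely many trivializations $b_1,\dots,b_s$ of $\alpha$ over $V$, where possibly $s=0$.

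Let $P\in V(L)$ be a test point whose fiber in $V'$ is the spectrum of a field $L'$. The character $a_P-b$ over $L'$ is trivial on almost all Frobenius elements, hence trivial. So $a_P$ is obtained by descent from $b$ along $L'/L$. The extension which governs this descent is again $\widetilde\Gamma$. Therefore $a_P=b_j(P)$ for some $j$.

Suppose that $\alpha\neq0$. By Lemmas 2.2 and 2.3, we may choose $P$ so that each $b_j(P)$ fails to be integral at some integral place. But $a_P$ is integral at all of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
(a) Let $\xi\in H^1(X,T)$ be trivial on every $C_P$. Write $\delta_m\colon H^1(X,T)\to H^2(X,T[m])$ for the Kummer coboundary. By Theorem 1.1, $\delta_{2m}\xi=h(\omega)$ for an alternating pairing $\omega$ on $\widehat T/2m$.

Multiplication by $2$ maps $T[2m]$ to $T[m]$ and sends $\delta_{2m}\xi$ to $\delta_m\xi$. Its dual is multiplication by $2$ from $\widehat T/m$ to $\widehat T/2m$. The restriction of $\omega$ along the latter map is the square of the alternating pairing $(x,y)\mapsto\omega(x,y)^2$ on $\widehat T/m$. Since Heisenberg classes are killed by $2$, we get $\delta_m\xi=0$. Thus $\xi$ is divisible by every $m$.

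The unit group and the Picard group of a normal arithmetic scheme are finitely generated (see [10]), and $T$ is split by a finite \'etale Galois covering. By the Hochschild--Serre spectral sequence, $H^1(X,T)$ is finitely generated. Hence $\xi=0$.

(b) Since $X$ is normal, a nontrivial line bundle remains nontrivial on the regular locus. Apply (a) to this locus and $T=\Gm$. The bundle is then nontrivial on an open subscheme of some $C_P$, and so on $C_P$.
\end{proof}

Applying (b) to the powers of a line bundle, we obtain our last result.

\begin{corollary}
Let $X$ be a normal arithmetic scheme which is proper over $\Z$, and let $\mathcal L$ be a line bundle of infinite order on $X$. Then the ideal classes $P^*\mathcal L$ of the number fields $\Q(P)$ have unbounded order.\qed
\end{corollary}

\end{document}
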